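\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Minimal discs spanning chord-arc curves]{The sharp boundary H\"older exponent of minimal discs spanning chord-arc curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\DD}{\mathbb D}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{abstract}
We prove that a minimal disc spanning a $\lambda$-chord-arc curve in a space with curvature bounded above is H\"older continuous up to the boundary with exponent $\frac2\pi\arcsin\frac1\lambda$. This exponent is optimal, already for conformal maps of plane domains.
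\end{abstract}

\maketitle

\section{Introduction}

In Plateau's problem, as in the Riemann mapping theorem, a boundary curve is prescribed but its parametrization is not. The boundary regularity of a solution must therefore come from the geometry of the curve. For smooth curves it is described by Kellogg's theorem and its extension to minimal surfaces by Hildebrandt \cite{Hil69} and Nitsche \cite{Nit69}; see the monographs \cite{Pom92,DHT10}. Plateau's problem has also been solved in spaces with curvature bounded above by Nikolaev \cite{Nik79}, and in proper metric spaces by Lytchak and Wenger \cite{LW17}. For rough curves, and for curves in metric spaces, the standard hypothesis is the following one.

Let $(Y,d)$ be a complete metric space and let $\DD\subset\mathbb C$ be the open unit disc. We write $L$ for the length of a curve.

\begin{defn}
Let $\lambda>1$. A rectifiable Jordan curve $\Gamma\subset Y$ is \emph{$\lambda$-chord-arc} if there is $l_1>0$ such that every subarc $I\subset\Gamma$ with $L(I)\ls l_1$ satisfies
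$$L(I)\ls\lambda\, d(P,P'),$$
where $P,P'$ are the endpoints of $I$. A map $u\in W^{1,2}(\DD,Y)$ \emph{spans} $\Gamma$ if its trace is a weakly monotone parametrization of $\Gamma$.
\end{defn}

Often the inequality is required for the shorter arc between any two points of $\Gamma$. We call this stronger requirement the \emph{global} chord-arc condition. The classical result in the plane is the following \cite{War68}.

\begin{theorem}[Warschawski]
A conformal map of $\DD$ onto the interior of a globally $\lambda$-chord-arc curve in $\mathbb C$ is H\"older continuous on $\overline\DD$ with exponent $2/(1+\lambda)^2$.
\end{theorem}

For minimal surfaces in $\mathbb R^n$, the isoperimetric inequality likewise gives an exponent of order $\lambda^{-2}$ (see \cite{DHT10}). This was extended to metric spaces in \cite{LW17}. Following that paper, we say that $Y$ satisfies a \emph{local quadratic isoperimetric inequality} with constant $C_0$ if, for some $l_0>0$, every closed Lipschitz curve of length $l\ls l_0$ is the trace of a Sobolev disc of area at most $C_0l^2$.

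\begin{theorem}[Lytchak--Wenger]\label{thm-LW}
Suppose that $Y$ satisfies a local quadratic isoperimetric inequality with constant $C_0$. Let $u$ be $Q$-quasiconformal and have least area among the maps spanning a Jordan curve $\Gamma$. Then $u$ has a representative which is continuous on $\overline\DD$. If $\Gamma$ is globally $\lambda$-chord-arc, this representative is H\"older continuous on $\overline\DD$, with an exponent of order $(Q^2C_0\lambda^2)^{-1}$.
\end{theorem}

These results do not determine the best exponent. The boundary of a plane sector of opening $2\arcsin(1/\lambda)$ has chord-arc constant $\lambda$, so one cannot do better than
\begin{equation}\label{eq-alpha}
\alpha(\lambda):=\frac2\pi\arcsin\frac1\lambda .
\end{equation}
For plane domains the question has been studied further by function-theoretic methods, also for the larger class of quasicircles; see \cite{NP80,Les82,NP86,Pom92}. In particular, Lesley \cite{Les82} obtained the sharp exponent for the \emph{inverse} of the Riemann map. The guess that the sector is extremal for the map itself is an old one. (We know it under the name of G.~R.~MacLane, but have not checked the original source.) To our knowledge it has not been proved for chord-arc curves, even in the plane.

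In this paper we prove it for minimal discs in all spaces with curvature bounded above.

\begin{defn}
We say that $Y$ has \emph{curvature bounded above} if every point is the centre of a closed ball which is a $CAT(\kappa)$ space for some $\kappa$. A \emph{minimal disc} in such a space is a map $u\in W^{1,2}(\DD,Y)\cap C(\overline\DD,Y)$ which is conformal and harmonic in $\DD$ (see Section 3).
\end{defn}

These targets include $\mathbb R^n$, complete Riemannian manifolds and $CAT(0)$ spaces. Solutions of Plateau's problem in them are minimal discs, but a minimal disc need not minimize area.

Our main result is the following.

\begin{theorem}\label{thm-main}
Let $\lambda>1$ and let $\Gamma\subset Y$ be a $\lambda$-chord-arc curve.

(A) Let $Y$ and $u$ be as in Theorem \ref{thm-LW}, and put $\Lambda=\max\{1,Q^2C_0\}$. Then $u\in C^{\alpha_1}(\overline\DD,Y)$ with $\alpha_1=(1000\,\Lambda\lambda)^{-1}$.

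(B) If $Y$ has curvature bounded above, then every minimal disc spanning $\Gamma$ belongs to $C^{\alpha}(\overline\DD,Y)$ with
$$\alpha=\frac2\pi\arcsin\frac1\lambda .$$
\end{theorem}

\begin{corollary}\label{cor}
Let $\Omega\subset\mathbb C$ be the interior of a $\lambda$-chord-arc curve. Then every conformal map of $\DD$ onto $\Omega$ belongs to $C^{\alpha(\lambda)}(\overline\DD)$. The harmonic measure of an arc $I\subset\partial\Omega$, seen from a fixed point of $\Omega$, is at least $c\,L(I)^{1/\alpha(\lambda)}$, with $c>0$ independent of $I$.
\end{corollary}

\begin{remark}
The exponent in (B) is optimal for every $\lambda>1$, by Example \ref{ex} below. Since $\alpha(\lambda)\ls1/\lambda$, the same example shows that the order $\lambda^{-1}$ in (A) is optimal. We make no such claim for the numerical factor in (A). The proof of (B) is local, so it also applies to minimal surfaces of higher topological type.
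\end{remark}

\begin{exam}\label{ex}
Let $\beta=\arcsin(1/\lambda)$. Take two points on different sides of a sector of opening $2\beta$, at distances $a$ and $b$ from the vertex $0$. The square of their distance is
$$(a+b)^2\sin^2\beta+(a-b)^2\cos^2\beta\gs (a+b)^2/\lambda^2 .$$
Let $\Omega$ be a Jordan domain which agrees with the sector near $0$ and is smooth elsewhere. Then $\partial\Omega$ is $\lambda$-chord-arc. Let $f:\DD\to\Omega$ be conformal with $f(1)=0$, and let $\alpha=2\beta/\pi$. By reflection, $f^{1/\alpha}$ extends conformally across $1$. Thus $|f(z)|$ is comparable to $|z-1|^\alpha$ near $1$, and $f$ has no better H\"older exponent.

If $\lambda\gs2$, we may instead take an isosceles triangle with apex angle $2\beta$. This is its smallest angle, so its boundary is even globally $\lambda$-chord-arc.
\end{exam}

The main point in the proof of (B) is to compare the surface with its own mirror image. In a half-disc chart, we consider the distance between $u(z)$ and $u(-\bar z)$. It is subharmonic up to a curvature error, and its boundary values are the lengths of chords of $\Gamma$. By conformality, its full gradient on the boundary is controlled by the arc length of $\Gamma$. The chord-arc condition thereby becomes an oblique boundary condition, which leads to a monotonicity formula with equality for the sector. To pass from the boundary to the interior, we compare $d(u,P)$ with a harmonic function and use an interior Lipschitz estimate. This last step follows the treatment of the Dirichlet problem in \cite{Ser94} and \cite[Section 4.2]{ZZ24}.

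Section 2 collects the convexity properties of the target. Section 3 recalls Sobolev and harmonic maps and proves the estimates for minimal surfaces that we need. Theorem \ref{thm-main} is proved in Section 4.

\section{Preliminaries}

We refer to \cite{BH99} for $CAT(\kappa)$ spaces, which we take to be complete. A function $f$ on a geodesic space is \emph{$k$-convex}, for $k\in\mathbb R$, if $f(\gamma(t))-kt^2/2$ is convex along every unit speed geodesic $\gamma$.

We call a $CAT(1)$ space \emph{small} if its diameter is at most $1/5$. A closed ball of radius at most $1/10$ in a $CAT(1)$ space is convex, and hence is a small $CAT(1)$ space.

Let $Y$ be a small $CAT(1)$ space. Comparison with the sphere shows that, for every $P\in Y$, the function $d(\cdot,P)$ is convex and $d^2(\cdot,P)$ is $1$-convex. The product $Y\times Y$ is again $CAT(1)$. We will use the \emph{chordal distance}
$$\delta(P,P'):=2\sin\frac{d(P,P')}2 .$$
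It is a metric on $Y$, and
\begin{equation}\label{eq-chordal}
d-d^3/24\ls\delta\ls d .
\end{equation}

\begin{lemma}\label{lem-convex}
Let $Y$ be a small $CAT(1)$ space. If $\delta\ls M$ on a convex subset of $Y\times Y$, then $\delta$ is $(-M/2)$-convex there.
\end{lemma}

\begin{proof}
By Berestovskii's theorem \cite[II.3.14]{BH99}, the Euclidean cone over $Y$ is $CAT(0)$. The squared distance between its points $(r,P)$ and $(r',P')$ is $(r-r')^2+rr'\delta^2(P,P')$.

Let $\gamma,\eta$ be geodesics in $Y$ with speeds $a,b$, where $a^2+b^2=1$, and put $f(t)=\delta(\gamma(t),\eta(t))$. In the cone, the midpoint of $(1,\gamma(t-h))$ and $(1,\gamma(t+h))$ is $(\cos ah,\gamma(t))$, and similarly for $\eta$. The convexity of the distance in a $CAT(0)$ space gives
$$2\sqrt{\cos ah\,\cos bh}\;f(t)\ls f(t-h)+f(t+h).$$
So the lower symmetric second derivative of the continuous function $f$ is everywhere at least $-f/2\gs -M/2$. This proves the lemma.
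\end{proof}

\section{Sobolev maps and minimal surfaces}

Let $\Omega\subset\mathbb C$ be open and let $Y$ be complete. We use the Sobolev space $W^{1,2}(\Omega,Y)$ of Korevaar and Schoen \cite{KS93}; see also \cite{LW17}. At almost every $z$, a Sobolev map $u$ has an approximate metric differential, which is a seminorm on $\mathbb R^2$. We denote its maximum on the unit circle by $\rho_u(z)$. The integral $\int\rho_u^2$ is conformally invariant.

The map $u$ is \emph{$Q$-quasiconformal} if, almost everywhere, this seminorm is at least $\rho_u/Q$ on the unit circle. It is \emph{conformal} if this holds with $Q=1$. If $u$ is conformal and locally Lipschitz, then by \cite{Kir94}
\begin{equation}\label{eq-md}
d\big(u(z+h),u(z)\big)=\rho_u(z)|h|+o(|h|)\quad\text{for a.e. }z .
\end{equation}

We write $|\nabla u|^2$ for the Korevaar--Schoen energy density, normalized to be the usual one for Euclidean targets. Thus $|\nabla u|^2=2\rho_u^2$ for conformal maps. A continuous map $u\in W^{1,2}_{\rm loc}(\Omega,Y)$ is \emph{harmonic} if it is locally energy minimizing. By this we mean that, on a small disc around any point $z$, it has least energy among the maps with the same trace and with values in some fixed ball around $u(z)$. Harmonicity is preserved by conformal and anticonformal changes of variable.

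We will use the following theorem from \cite{LS20}. For convex functions, see also \cite{Fug05}.

\begin{theorem}[Lytchak--Stadler]\label{thm-LS}
Let $Z$ be a $CAT(\kappa)$ space and let $u:\Omega\to Z$ be harmonic. If $f:Z\to\mathbb R$ is Lipschitz and $k$-convex for some $k\in\mathbb R$, then
$$\Delta(f\circ u)\gs k|\nabla u|^2$$
in the sense of distributions.
\end{theorem}

The next lemma is known in substance (see \cite{KS93,ZZZ19}). We include the short proof. The quotient used for (3) goes back to J\"ager and Kaul \cite{JK79}.

\begin{lemma}\label{lem-int}
Let $Y$ be a small $CAT(1)$ space and let $u,v:\Omega\to Y$ be conformal and harmonic. Then:

(1) for every $P\in Y$, the function $d(u,P)$ is subharmonic and $\Delta d^2(u,P)\gs2\rho_u^2$;

(2) $\Delta\delta(u,v)\gs-(\rho_u^2+\rho_v^2)\,\delta(u,v)$;

(3) if $B_r(z)\subset\Omega$, then $u$ is Lipschitz on $B_{r/4}(z)$ with constant at most $Cr^{-1}\diam u(B_r(z))$, where $C$ is absolute.
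\end{lemma}

\begin{proof}
Assertion (1) is immediate from Theorem \ref{thm-LS}.

Energy is additive in products, so $(u,v)$ is a harmonic map into $Y\times Y$, with energy density $2(\rho_u^2+\rho_v^2)$. Fix $\epsilon>0$. Near any given point, $(u,v)$ takes values in a product of two balls on which $\delta$ oscillates by at most $\epsilon$. Lemma \ref{lem-convex} and Theorem \ref{thm-LS} give
$$\Delta\delta(u,v)\gs-(\rho_u^2+\rho_v^2)\big(\delta(u,v)+\epsilon\big)$$
near that point, and hence in $\Omega$. Letting $\epsilon\to0$ proves (2).

For (3), let $|h|<r/8$, $v=u(\cdot+h)$ and $P=u(z)$. Put
$$q=\delta(u,v),\qquad \psi=1-d^2(u,P)-d^2(v,P)\in[1/2,1].$$
Both functions are continuous and in $W^{1,2}_{\rm loc}$. By (1) and (2), we have weakly
$${\rm div}\big(\psi^2\nabla(q/\psi)\big)=\psi\Delta q-q\Delta\psi\gs(2-\psi)(\rho_u^2+\rho_v^2)q\gs0 .$$
The local bound for subsolutions \cite[Theorem 8.17]{GT01} yields
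$$\sup_{B_{r/4}(z)}q^2\ls\frac C{r^2}\int_{B_{r/2}(z)}q^2\ls\frac{C|h|^2}{r^2}\int_{B_{3r/4}(z)}\rho_u^2 .$$
Testing $\Delta d^2(u,P)\gs2\rho_u^2$ with a cut-off function bounds the last integral by $C(\diam u(B_r(z)))^2$. Since $d\ls2\delta$, this proves (3).
\end{proof}

We now fix notation at a boundary point. Let $B^+=\{|z|<1,\ {\rm Im}\,z>0\}$. Let $u\in W^{1,2}(B^+,Y)\cap C(\overline{B^+},Y)$, and suppose that the curve $u|_{[-1,1]}$ is rectifiable. We use logarithmic coordinates, and set
$$v(x,y):=u(ie^{x+iy}),\qquad x\ls0,\quad |y|\ls\pi/2 .$$
The lines $y=\pm\pi/2$ correspond to the two halves of $[-1,1]$. We write $\rho=\rho_v$ and
\begin{equation}\label{eq-notation}
\begin{aligned}
s(x)&:=L\big(u|_{[-e^x,e^x]}\big),&\qquad \sigma(x,y)&:=\rho(x,y)+\rho(x,-y),\\
\ell(x)&:=\int_{-\pi/2}^{\pi/2}\rho(x,y)\,dy,& E(x)&:=\int_{-\pi/2}^{\pi/2}\rho^2(x,y)\,dy .
\end{aligned}
\end{equation}
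The function $s$ is continuous and nondecreasing, and $\int_{-\infty}^0E=\int_{B^+}\rho_u^2<\infty$. For almost every $x$,
\begin{equation}\label{eq-cross}
d\big(u(-e^x),u(e^x)\big)\ls L\big(v(x,\cdot)\big)\ls\ell(x)\ls\sqrt{\pi E(x)} .
\end{equation}

In the next two lemmas, $Y$ is a small $CAT(1)$ space and $u$ is conformal and harmonic in $B^+$. The first says that curves running close to the boundary are not much longer than the boundary itself. For Euclidean targets this is classical.

\begin{lemma}\label{lem-length}
Let $0\ls\phi\in C_c^\infty(-\infty,0)$. Then
$$\int\phi(x)\sigma(x,y)\,dx\ls\int\phi\,ds+o(1)$$
as $y\uparrow\pi/2$ outside a set of measure zero.
\end{lemma}

\begin{proof}
Let $J\subset(-\infty,0)$ be a compact interval whose interior contains the support of $\phi$. Write $t=\pi/2-y\in[0,1]$. For small $h>0$, put
$$q_h(x,y)=\frac{\delta\big(v(x+h,y),v(x,y)\big)}h,\qquad F_h(t)=\int\phi(x)\,q_h(x,\tfrac\pi2-t)\,dx .$$
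The function $F_h$ is continuous on $[0,1]$. By Lemma \ref{lem-int}(3), $q_h\ls C/t$ on the support of $\phi$. Here and below $C$ is independent of $h$ and $t$. Hence Lemma \ref{lem-int}(2) gives, in the sense of distributions,
$$F_h''\gs-\frac{k(t)}t,\qquad k(t):=C\Big(1+\int_J\rho^2(x,\tfrac\pi2-t)\,dx\Big)\in L^1(0,1).$$
Let $R(t)=\int_0^1\min\{t,\tau\}\,k(\tau)\tau^{-1}d\tau$. Then $R''=-k/t$, and $R(t)\to R(0)=0$ as $t\to0$ by dominated convergence. So $F_h-R$ is convex on $[0,1]$. Since $F_h(1)\ls C$, we obtain
\begin{equation}\label{eq-Fh}
F_h(t)\ls F_h(0)+Ct+R(t).
\end{equation}

Let $s_\pm(x)$ be the length of $v(\cdot,\pm\pi/2)$ on $(-\infty,x]$, so that $s=s_++s_-$. Then
$$F_h(0)\ls\int\phi(x)\frac{s_+(x+h)-s_+(x)}h\,dx\longrightarrow\int\phi\,ds_+\qquad(h\to0).$$
For almost every $t$, \eqref{eq-md} and bounded convergence give $F_h(t)\to\int\phi(x)\rho(x,y)\,dx$. We let $h\to0$ in \eqref{eq-Fh} and add the corresponding inequality at the lower edge of the strip.
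\end{proof}

\begin{lemma}\label{lem-iso}
For almost all $a<b<0$,
$$\int_a^bE\,dx\ls\big(\ell(a)+\ell(b)+s(b)-s(a)\big)^2 .$$
\end{lemma}

\begin{proof}
Let $a,b$ be Lebesgue points of $\ell$ at which \eqref{eq-cross} holds. Put
$$l=\ell(a)+\ell(b)+s(b)-s(a),\qquad w=d\big(v,v(a,0)\big).$$
Then $w\ls l$ on the boundary of the rectangle $[a,b]\times[-\pi/2,\pi/2]$. By the maximum principle the same holds inside, and so $|\nabla w^2|\ls2l\rho$ there.

Let $\phi\in C_c^\infty(a,b)$ with $0\ls\phi\ls1$. Let $\vartheta_\tau(y)$ be $1$ for $|y|\ls\pi/2-2\tau$, zero for $|y|\gs\pi/2-\tau$, and linear in between. We test $\Delta w^2\gs2\rho^2$ with $\phi(x)\vartheta_\tau(y)$ and get
$$\iint\phi\,\vartheta_\tau\,\rho^2\ls l\Big(\int|\phi'|\,\ell\,dx+\frac1\tau\int_{\pi/2-2\tau}^{\pi/2-\tau}\int\phi\,\sigma\,dx\,dy\Big).$$
Letting $\tau\to0$ and using Lemma \ref{lem-length}, we find
$$\int\phi E\,dx\ls l\Big(\int|\phi'|\,\ell\,dx+s(b)-s(a)\Big).$$
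Finally we let $\phi$ run through standard cut-off functions tending to $1$ on $(a,b)$. Then $\int|\phi'|\,\ell\to\ell(a)+\ell(b)$, and the lemma follows.
\end{proof}

\section{Boundary regularity of minimal discs}

We keep the notation \eqref{eq-notation}. In the first two subsections we use the chord-arc condition only for intervals centred at the origin:
\begin{equation}\label{eq-ca}
s(x)\ls\lambda\,d\big(u(-e^x),u(e^x)\big)\qquad\text{for all }x\ls0 .
\end{equation}

\subsection{Decay of the energy}

In this subsection $Y$ is any complete metric space. The usual argument applies the isoperimetric inequality to half-discs. We gain a factor $\lambda$ by applying it to half-annuli and summing the square roots of their energies.

\begin{lemma}\label{lem-decay}
Let $\Lambda\gs1$. Assume \eqref{eq-ca}, and assume that
\begin{equation}\label{eq-iso}
\int_a^bE\,dx\ls\Lambda\big(\ell(a)+\ell(b)+s(b)-s(a)\big)^2
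\end{equation}
for almost all $a<b<0$. Then, with $\alpha_1=(1000\,\Lambda\lambda)^{-1}$,
$$\int_{-\infty}^xE\ls C(\lambda)\,e^{2\alpha_1x}\int_{-\infty}^0E\qquad\text{for all }x\ls0 .$$
\end{lemma}

\begin{proof}
Put $K=\pi\Lambda$ and $T=48K$. By \eqref{eq-cross} and \eqref{eq-iso},
\begin{equation}\label{eq-iso2}
\int_a^bE\ls3K\big(E(a)+E(b)\big)+K\big(s(b)-s(a)\big)^2 .
\end{equation}
For $j\gs0$, let
$$I_j=\big(-(j+1)T,-jT\big),\qquad n_j=\Big(\int_{I_j}E\Big)^{1/2},\qquad s_j=s(-jT).$$
We average \eqref{eq-iso2} over $a\in I_{j+1}$ and $b\in I_{j-1}$, and take square roots. This gives
$$n_j\ls\tfrac14(n_{j-1}+n_{j+1})+\sqrt K\,(s_{j-1}-s_{j+2}),\qquad j\gs1 .$$
Let $k\gs2$. We sum over $k\ls j\ls J$ and let $J\to\infty$. The last terms telescope and $n_J\to0$, so
$$S_k:=\sum_{j\gs k}n_j\ls\tfrac12n_{k-1}+6\sqrt K\,s_{k-1}.$$
By \eqref{eq-ca} and \eqref{eq-cross}, we have $s_{k-1}^2\ls s^2\ls\pi\lambda^2E$ almost everywhere on $I_{k-2}$. Hence
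$$6\sqrt K\,s_{k-1}\ls6\lambda\sqrt{\pi/48}\;n_{k-2}\ls2\lambda n_{k-2}.$$
It follows that $S_k\ls2\lambda(n_{k-2}+n_{k-1})=2\lambda(S_{k-2}-S_k)$, that is,
$$S_k\ls\frac{2\lambda}{2\lambda+1}S_{k-2}\ls e^{-1/(3\lambda)}S_{k-2}.$$
The case $k=2$ also gives $S_0\ls(1+2\lambda)(n_0+n_1)$. If $-2(j+1)T<x\ls-2jT$, we conclude that
$$\Big(\int_{-\infty}^xE\Big)^{1/2}\ls S_{2j}\ls e^{-j/(3\lambda)}S_0\ls2e^{x/(6\lambda T)}S_0 .$$
Since $6T=288\pi\Lambda<1000\Lambda$, the lemma is proved.
\end{proof}

\subsection{A monotonicity formula}

In this subsection $Y$ is a small $CAT(1)$ space. The map $u\in W^{1,2}(B^+,Y)\cap C(\overline{B^+},Y)$ is conformal and harmonic in $B^+$, and satisfies \eqref{eq-ca}. Let
$$\beta=\arcsin(1/\lambda)\in(0,\pi/2),\qquad\alpha=2\beta/\pi .$$
For $x\ls0$ and $0\ls y\ls\pi/2$, we define
$$D(x,y):=\delta\big(v(x,y),v(x,-y)\big),\qquad c(x):=D(x,\pi/2),$$
and
$$p(x):=\int_0^{\pi/2}D(x,y)\sin(\alpha y)\,dy,\qquad m(x):=\big(s(x)-c(x)\sin\beta\big)\tan\beta .$$
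These functions are continuous and are bounded in terms of $\lambda$. Moreover $p\gs0$, and $p(x)\to0$ as $x\to-\infty$. Since $c\ls s$, we have
\begin{equation}\label{eq-m}
m\gs(1-\sin\beta)\tan\beta\cdot s .
\end{equation}
Finally, let
$$\omega(x):=\sup\big\{d(u(z),u(0)):\ z\in\overline{B^+},\ |z|\ls e^x\big\}.$$

\begin{lemma}\label{lem-mono}
The distribution $N:=p'+\alpha p+m$ satisfies
\begin{equation}\label{eq-mono}
N'\gs\alpha N-C_1\,\omega E\qquad\text{on }(-\infty,0),
\end{equation}
where $C_1=2+1/\cos\beta$.
\end{lemma}

\begin{proof}
The map $(x,y)\mapsto v(x,-y)$ is also conformal and harmonic. By Lemma \ref{lem-int} and \eqref{eq-md}, the function $D$ is locally Lipschitz for $x<0$ and $0\ls y<\pi/2$, and
\begin{equation}\label{eq-D}
|\nabla D|\ls\sigma,\qquad\Delta D\gs-V,\qquad V:=\big(\rho^2(x,y)+\rho^2(x,-y)\big)D .
\end{equation}
Since $D(x,y)\ls2\omega(x)$, we have $\int_0^{\pi/2}V\,dy\ls2\omega E$.

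Fix $0\ls\phi\in C_c^\infty(-\infty,0)$ and put $F(y)=\int\phi(x)D(x,y)\,dx$. Then $F$ is continuous on $[0,\pi/2]$, locally Lipschitz on $[0,\pi/2)$, and $F(0)=0$. By \eqref{eq-D},
\begin{equation}\label{eq-F}
F''\gs-\int(\phi''D+\phi V)\,dx
\end{equation}
in the sense of distributions, and the right-hand side is in $L^1(0,\pi/2)$. So $F'$ is the sum of a nondecreasing function and an absolutely continuous one. In particular it has a limit $A\in(-\infty,+\infty]$ as $y\uparrow\pi/2$.

We first bound $A$ from above. The gradient bound in \eqref{eq-D} gives
$$\cos\beta\;\partial_yD+\sin\beta\;\partial_xD\ls\sigma .$$
Hence, for almost every $y$,
$$\cos\beta\;F'(y)\ls\int\phi\,\sigma\,dx+\sin\beta\int\phi'D\,dx .$$
We let $y\uparrow\pi/2$, and use Lemma \ref{lem-length} and $\int\phi\,ds=-\int\phi's\,dx$. After multiplying by $\tan\beta$ we obtain
\begin{equation}\label{eq-A1}
A\sin\beta\ls-\int\phi'm\,dx .
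\end{equation}

Next we bound $A$ from below. The function $H(y)=F'(y)\sin(\alpha y)-\alpha F(y)\cos(\alpha y)$ tends to $0$ as $y\downarrow0$, and its derivative is the measure $(F''+\alpha^2F)\sin(\alpha y)$. We integrate over $(0,\pi/2)$, using \eqref{eq-F} and $\alpha\pi/2=\beta$. This gives
\begin{equation}\label{eq-A2}
A\sin\beta-\alpha\cos\beta\int\phi\,c\,dx\gs\int(\alpha^2\phi-\phi'')\,p\,dx-2\int\phi\,\omega E\,dx .
\end{equation}
As $\phi$ is arbitrary, \eqref{eq-A1} and \eqref{eq-A2} together say that
\begin{equation}\label{eq-p}
p''+m'\gs\alpha^2p+\alpha\,c\cos\beta-2\omega E .
\end{equation}

It remains to use the chord-arc condition. Write $d_x=d(u(-e^x),u(e^x))$. By \eqref{eq-ca}, $s\sin\beta\ls d_x$. Also $d_x\ls2\omega$, and $d_x^2\ls\pi E$ almost everywhere by \eqref{eq-cross}. With \eqref{eq-chordal} we get
$$m-c\cos\beta=\frac{s\sin\beta-c}{\cos\beta}\ls\frac{d_x^3}{24\cos\beta}\ls\frac{\omega E}{\cos\beta}.$$
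So \eqref{eq-p} yields $p''+m'\gs\alpha^2p+\alpha m-C_1\omega E$. Adding $\alpha p'$ to both sides gives \eqref{eq-mono}.
\end{proof}

\begin{remark}
If $Y$ is $CAT(0)$, then $d$ is convex on $Y\times Y$ and can be used in place of $\delta$. The error term then disappears, and $e^{-\alpha x}N$ is nondecreasing. For $u(z)=z^\alpha$ in the plane we have $D=2e^{\alpha x}\sin(\alpha y)$ and $s=2e^{\alpha x}$, and $e^{-\alpha x}N$ is constant.
\end{remark}

We can now prove the sharp estimate at a single boundary point.

\begin{theorem}\label{thm-point}
Under the assumptions of this subsection, suppose that $\int_{B^+}\rho_u^2\ls E_0$. Then
$$d\big(u(z),u(0)\big)\ls C|z|^\alpha\qquad\text{for all }z\in\overline{B^+},$$
where $C$ depends only on $\lambda$ and $E_0$.
\end{theorem}

\begin{proof}
All constants below depend only on $\lambda$ and $E_0$. Put $\epsilon=(1000\lambda)^{-1}$. By Lemmas \ref{lem-iso} and \ref{lem-decay},
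\begin{equation}\label{eq-E}
\int_{-\infty}^xE\ls Ce^{2\epsilon x}\qquad\text{for all }x\ls0.
\end{equation}
Let $b_k=\min\{k\epsilon,\alpha\}$. We show by induction that
\begin{equation}\label{eq-ind}
\omega(x)\ls Ce^{b_kx}\qquad\text{for all }x\ls0 .
\end{equation}
This suffices, because $b_k=\alpha$ after a number of steps depending only on $\lambda$. The case $k=0$ is clear. Assume \eqref{eq-ind}, and write $b=b_{k+1}$. Then $0<b\ls\alpha$ and $b\ls b_k+\epsilon$.

By Lemma \ref{lem-mono}, the distribution
$$M(x):=e^{-\alpha x}N(x)-C_1\int_x^0e^{-\alpha\tau}\omega(\tau)E(\tau)\,d\tau$$
is a nondecreasing function. In particular $N$ is locally bounded and $p$ is locally Lipschitz. Fix $0\ls\psi\in C_c^\infty(-2,-1)$ with integral $1$. For $x\ls-2$,
$$M(x)\ls\int\psi M\ls\int\psi(\tau) e^{-\alpha\tau}N(\tau)\,d\tau\ls C .$$
For the last inequality we integrate the term containing $p'$ by parts, and use that $p$ and $m$ are bounded. Splitting $(x,0)$ into unit intervals, we get from \eqref{eq-E} and \eqref{eq-ind} that
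$$\int_x^0e^{-\alpha\tau}\omega E\,d\tau\ls C\sum_{0\ls j\ls|x|}e^{(\alpha-b_k-2\epsilon)j}\ls Ce^{(\alpha-b)|x|}\sum_{j\gs0}e^{-\epsilon j}.$$
Therefore
$$p'+\alpha p+m=N\ls Ce^{bx}\qquad\text{for a.e. }x\ls-2 .$$
We integrate from $-\infty$. Since $p\gs0$ and $p(-\infty)=0$, this gives $\int_{-\infty}^xm\ls Ce^{bx}$. By \eqref{eq-m} and the monotonicity of $s$,
$$s(x-1)\ls\int_{x-1}^xs\ls Ce^{bx}\qquad\text{for }x\ls-2 .$$

As $Y$ is small, it follows that $d(u(z),u(0))\ls C|z|^b$ on all of $\partial B^+$. Consider the barrier
$$h(z)=\frac{e^{bx}\cos(by)}{\cos(b\pi/2)},\qquad z=ie^{x+iy}.$$
It is harmonic in $B^+$, continuous on $\overline{B^+}$, and satisfies $|z|^b\ls h(z)\ls|z|^b/\cos\beta$. The function $d(u,u(0))$ is subharmonic by Lemma \ref{lem-int}(1). So the maximum principle gives $d(u,u(0))\ls Ch$ in $B^+$. This is \eqref{eq-ind} for $k+1$.
\end{proof}

\subsection{Regularity on the closed disc}

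Let $u\in W^{1,2}(\DD,Y)\cap C(\overline\DD,Y)$ span a $\lambda$-chord-arc curve. For $\xi\in\partial\DD$ and small $r_0>0$, put
$$u_\xi(z):=u\big(\xi e^{ir_0z}\big),\qquad z\in\overline{B^+}.$$
As $r_0\to0$, the energy of $u_\xi$, the diameter of its image and the length of $u_\xi|_{[-1,1]}$ all tend to zero, uniformly in $\xi$. Since the trace of $u$ is weakly monotone, every $u_\xi$ satisfies \eqref{eq-ca} once $r_0$ is small.

\begin{proof}[Proof of Theorem \ref{thm-main}]
We begin with (B). The image of $u$ is compact. After rescaling the metric, there is therefore $r_1>0$ such that every closed ball of radius $r_1$ centred on the image is a small $CAT(1)$ space. For small $r_0$, each $u_\xi$ takes values in such a ball, so Theorem \ref{thm-point} applies with a constant independent of $\xi$. Since $u$ is bounded, we obtain
\begin{equation}\label{eq-bd}
d\big(u(z),u(\xi)\big)\ls C|z-\xi|^\alpha\qquad\text{for all }z\in\overline\DD,\ \xi\in\partial\DD .
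\end{equation}

Let $z,z'\in\DD$ and $t=1-|z|$, and let $\xi\in\partial\DD$ be a point nearest to $z$. Fix $t_0>0$ so small that $u$ oscillates by less than $r_1$ on every disc in $\DD$ of radius at most $t_0$. There are three cases.

(i) $|z-z'|\gs t/4$. Both points lie within $5|z-z'|$ of $\xi$. So \eqref{eq-bd} gives $d(u(z),u(z'))\ls C|z-z'|^\alpha$.

(ii) $|z-z'|<t/4$ and $t\ls t_0$. By \eqref{eq-bd}, $\diam u(B_t(z))\ls Ct^\alpha$. Lemma \ref{lem-int}(3) then gives
$$d\big(u(z),u(z')\big)\ls Ct^{\alpha-1}|z-z'|\ls C|z-z'|^\alpha .$$

(iii) $|z-z'|<t/4$ and $t>t_0$. Both points lie in a fixed compact subdisc of $\DD$. On this disc $u$ is Lipschitz, by Lemma \ref{lem-int}(3).

This proves (B).

We turn to (A). By Theorem \ref{thm-LW}, we may take $u$ continuous on $\overline\DD$. We use the following consequence of area minimality from \cite[Sections 8 and 9]{LW17}. If $G\subset\DD$ is a Lipschitz Jordan domain and $L(u|_{\partial G})<l_0$, then the area of $u|_G$ is at most $C_0L(u|_{\partial G})^2$. By quasiconformality, $\rho_u^2$ is at most $Q^2$ times the area density. Hence
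\begin{equation}\label{eq-LW}
\int_G\rho_u^2\ls\Lambda\,L(u|_{\partial G})^2 .
\end{equation}
There is $r_2>0$ such that $\int_G\rho_u^2\ls\Lambda l_0^2$ whenever $\diam G\ls2r_2$. For such $G$, \eqref{eq-LW} holds with no restriction on the length.

For small $r_0$, we apply \eqref{eq-LW} to the images of half-annuli under $z\mapsto\xi e^{ir_0z}$. This shows that every $u_\xi$ satisfies \eqref{eq-iso}. Write $\mathcal E(z,r)=\int_{B_r(z)\cap\DD}\rho_u^2$. Lemma \ref{lem-decay} gives $\mathcal E(\xi,r)\ls Cr^{2\alpha_1}$ for all $\xi\in\partial\DD$ and $r>0$. Consequently
\begin{equation}\label{eq-Morrey}
\mathcal E(z,r)\ls Cr^{2\alpha_1}
\end{equation}
whenever $z\in\DD$ and $r\gs r_z:=\min\{1-|z|,r_2\}$.

For almost every $r<r_z$, \eqref{eq-LW} with $G=B_r(z)$ gives
$$\mathcal E(z,r)\ls2\pi\Lambda\, r\,\partial_r\mathcal E(z,r).$$
Since $2\alpha_1\ls1/(2\pi\Lambda)$, the function $r^{-2\alpha_1}\mathcal E(z,r)$ is nondecreasing on $(0,r_z]$. Thus \eqref{eq-Morrey} holds for all $r>0$.

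For each $P\in Y$ we have $|\nabla d(u,P)|\ls\rho_u$. By \eqref{eq-Morrey} and Morrey's Dirichlet growth theorem, the $C^{\alpha_1}(\overline\DD)$ seminorm of $d(u,P)$ is bounded independently of $P$. Taking $P=u(z')$, we get $d(u(z),u(z'))\ls C|z-z'|^{\alpha_1}$. This proves (A).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A conformal map $f$ of $\DD$ onto $\Omega$ has finite energy, and it extends to a homeomorphism of the closures by Carath\'eodory's theorem. So it is a minimal disc spanning $\partial\Omega$, and Theorem \ref{thm-main}(B) applies.

Normalize $f$ so that $f(0)$ is the given point. Let $I=f(J)$ be an arc with $L(I)\ls l_1$, and let $\xi,\xi'$ be the endpoints of $J$. Then
$$L(I)\ls\lambda|f(\xi)-f(\xi')|\ls C\,L(J)^{\alpha(\lambda)},$$
and $L(J)/2\pi$ is the harmonic measure of $I$. A longer arc contains an arc of length $l_1$, so the bound holds for all arcs after decreasing $c$.
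\end{proof}

\begin{thebibliography}{DHT10}

\bibitem[BH99]{BH99} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[DHT10]{DHT10} U. Dierkes, S. Hildebrandt, A. Tromba, \emph{Regularity of minimal surfaces}, 2nd ed., Springer, 2010.

\bibitem[Fug05]{Fug05} B. Fuglede, \emph{The Dirichlet problem for harmonic maps from Riemannian polyhedra to spaces of upper bounded curvature}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem[GT01]{GT01} D. Gilbarg, N. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[Hil69]{Hil69} S. Hildebrandt, \emph{Boundary behavior of minimal surfaces}, Arch. Rational Mech. Anal. 35 (1969).

\bibitem[JK79]{JK79} W. J\"ager, H. Kaul, \emph{Uniqueness and stability of harmonic maps and their Jacobi fields}, Manuscripta Math. 28 (1979).

\bibitem[Kir94]{Kir94} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994).

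\bibitem[KS93]{KS93} N. Korevaar, R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993).

\bibitem[Les82]{Les82} F. D. Lesley, \emph{H\"older continuity of conformal mappings at the boundary via the strip method}, Indiana Univ. Math. J. 31 (1982).

\bibitem[LS20]{LS20} A. Lytchak, S. Stadler, \emph{Improvements of upper curvature bounds}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[LW17]{LW17} A. Lytchak, S. Wenger, \emph{Area minimizing discs in metric spaces}, Arch. Ration. Mech. Anal. 223 (2017).

\bibitem[NP80]{NP80} R. N\"akki, B. Palka, \emph{Quasiconformal circles and Lipschitz classes}, Comment. Math. Helv. 55 (1980).

\bibitem[NP86]{NP86} R. N\"akki, B. Palka, \emph{Extremal length and H\"older continuity of conformal mappings}, Comment. Math. Helv. 61 (1986).

\bibitem[Nik79]{Nik79} I. G. Nikolaev, \emph{Solution of the Plateau problem in spaces of curvature at most $K$}, Sibirsk. Mat. Zh. 20 (1979).

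\bibitem[Nit69]{Nit69} J. C. C. Nitsche, \emph{The boundary behavior of minimal surfaces. Kellogg's theorem and branch points on the boundary}, Invent. Math. 8 (1969).

\bibitem[Pom92]{Pom92} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[Ser94]{Ser94} T. Serbinowski, \emph{Boundary regularity of harmonic maps to nonpositively curved metric spaces}, Comm. Anal. Geom. 2 (1994).

\bibitem[War68]{War68} S. E. Warschawski, \emph{On H\"older continuity at the boundary in conformal maps}, J. Math. Mech. 18 (1968).

\bibitem[ZZZ19]{ZZZ19} H.-C. Zhang, X. Zhong, X.-P. Zhu, \emph{Quantitative gradient estimates for harmonic maps into singular spaces}, Sci. China Math. 62 (2019).

\bibitem[ZZ24]{ZZ24} H.-C. Zhang, X.-P. Zhu, \emph{Boundary regularity of harmonic maps from $RCD(K,N)$-space to $CAT(0)$-space}, arXiv preprint, 2024.

\end{thebibliography}

\end{document}
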